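\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\negl}{\mathsf{negl}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\flex}{\gtrsim^{*}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{From Nash to Pseudo-Nash, or:\\ When Analyzing the Ideal Game Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Psomas, Terzoglou, Wei and Zikas proved that pseudo-Nash equilibria survive when ideal cryptography is replaced by a secure protocol. They also stated informally that every \emph{Nash} equilibrium of the ideal game becomes pseudo-Nash. We show that this fails already in a one-player game with two actions, and we extend their theorem to Nash equilibria under sharp hypotheses.

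For finite games we give a necessary and sufficient condition. For games that grow with the security parameter, we prove the transfer under moment and non-degeneracy conditions on the ideal game alone. We then show that one change in the definition, allowing any polynomially bounded number of samples, removes every restriction on how much a deviation can win. With integer payoffs, it suffices that \emph{losses} have a polynomially bounded moment of some order $p>2$, and $p=2$ does not suffice. These theorems have converses, and for broad classes of games they need only a distinguisher-dependent simulator with inverse-polynomial error. The main tool is a form of Feige's inequality for a geometric number of summands, in which the optimal constant is $1/2$ instead of $1/e$.
\end{abstract}

\section{Introduction}

A game theorist who uses a commitment or a mediator would like to treat it as a perfect device. A protocol that implements the device can fail with negligible probability, and when payoffs are large such failures can dominate expected utility. Psomas, Terzoglou, Wei and Zikas~\cite{PTWZ} introduced \emph{pseudo-Nash equilibrium} to address this. A player compares two strategies by their sample means over $\kappa^d$ plays, where $\kappa$ is the security parameter, so negligible events go unseen. The main theorem of~\cite{PTWZ}, their Theorem~5.1, says that a pseudo-Nash equilibrium of the ideal game remains one in the real game.

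That theorem starts from a pseudo-Nash equilibrium, but what a game theorist computes is a Nash equilibrium. The informal version of the theorem~\cite[Theorem~1.1]{PTWZ} allows either. The link between the two notions is~\cite[Theorem~3.1]{PTWZ}, in which neither payoffs nor deviations depend on $\kappa$. Simulators do depend on $\kappa$, so this link does not suffice even when the ideal game is finite. We therefore ask: \emph{Which Nash equilibria of the ideal game become pseudo-Nash equilibria of the real game?}

\subsection{Our contributions}

Not all of them do. Suppose a player can take $0$, or a gamble that pays $1$ with probability $3/4$ and $-4$ otherwise. Taking $0$ is strictly better in expectation. But if she gambles so rarely that a sample seldom contains two gambles, her sample mean is more often positive than negative. A single polynomial-time machine can do this against every sample size $\kappa^d$, for infinitely many $\kappa$. As a result, the game has no pseudo-Nash equilibrium at all (Example~\ref{ex:two}).

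We respond in two ways. First, we keep the definition of~\cite{PTWZ} and find conditions under which Nash equilibria do transfer. Second, we let the sample size be any polynomially bounded function of $\kappa$, not necessarily a power, and change nothing else. We call the resulting notion \emph{flexible} pseudo-Nash equilibrium.

\begin{theorem}[Informal]
Let $\sigma$ be a Nash equilibrium of an ideal game, and let $s$ be the corresponding profile in a secure implementation. Suppose that in the ideal game the losses from deviating have a polynomially bounded moment of some order $p>2$.
\begin{enumerate}
\item If the equilibrium payoffs are noticeably random, and the gains from deviating satisfy the same moment bound outside a negligible event, then $s$ is pseudo-Nash.
\item If payoffs are integers, then $s$ is flexible pseudo-Nash, however large the gains may be.
\end{enumerate}
\end{theorem}

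The formal statement is Theorem~\ref{thm:main}, which contains Theorem~5.1 of~\cite{PTWZ}. Our results have the following further features.

\begin{enumerate}
\item \emph{Converses.} Suppose that ideal deviations can also be carried out in the real game. Then both parts become equivalences: $s$ is an equilibrium exactly when no ideal deviation is noticeably profitable in expectation once its gain is capped at a polynomial.
\item \emph{Weaker security.} In finite games, and in a broad class of games with limited liability, the simulator may depend on the distinguisher and may have inverse-polynomial error. For these games, the conclusion of~\cite[Theorem~5.1]{PTWZ} holds under this weaker hypothesis.
\item \emph{Finite games.} Under the original definition, we characterize the Nash equilibria of finite games that transfer (Theorem~\ref{thm:finite} and Corollary~\ref{cor:finite}). Under the flexible definition, all of them do.
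\item \emph{Optimality.} No hypothesis on the payoffs can be dropped, and neither moment bound can be lowered to order $2$ (Appendix~\ref{app:examples}). With unrestricted losses, no solution concept that rejects strictly dominated actions has such a transfer theorem.
\end{enumerate}

The main difficulty is that arbitrary gains rule out the central limit theorem. A lottery with mean zero and bounded losses can be ahead after $m$ plays with probability close to $1-1/e$. We show that it cannot keep a noticeable advantage at all sample sizes. If $W_1,W_2,\dots$ are i.i.d.\ and nonnegative with mean at most $1$, and $N$ is an independent geometric variable, then
\begin{equation}\label{eq:half}
\Pr[W_1+\dots+W_N<N+1]\ge \tfrac12 .
\end{equation}
Averaging over $N$ then produces a good sample size.

\subsection{Related Work}

The model, the notion of pseudo-Nash equilibrium and the simulation argument that transfers it are from~\cite{PTWZ}. Section~3.2 of that paper already shows that sample means and expectations can disagree when payoffs are exponential. Example~\ref{ex:two} has constant payoffs. It refutes the Nash clause of their informal Theorem~1.1, and it is consistent with their Theorems~3.1 and~5.1.

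Transfer theorems for expected utility go back to Dodis, Halevi and Rabin~\cite{DHR}. Halpern, Pass and Seeman~\cite{HPS} showed that a Nash equilibrium of a fixed finite game yields a computational Nash equilibrium of any computational game that represents it. Payoffs there are bounded in both worlds, whereas ours may be exponential in both. Halpern and Pass~\cite{HP} related the preservation of equilibria to a variant of secure computation. Simulators that depend on the accuracy or on the distinguisher come from work on zero knowledge~\cite{DNS,DNRS}.

For a fixed number of independent summands, Feige~\cite{Feige} proved the analogue of~\eqref{eq:half} with constant $1/13$ and conjectured the optimal constant $1/e$. The conjecture was proved in~\cite{Fu,NW}; see also~\cite{EF} for identical distributions. Example~\ref{ex:lottery} adapts Feige's extremal distribution. Our proof of~\eqref{eq:half} uses the Wiener--Hopf factorization~\cite{Spitzer} and borrows two known ideas. One is that a L\'evy process without negative jumps has an exponentially distributed infimum at an exponential time~\cite[Chapter~VII]{Bertoin}. The other is the comparison of geometric sums with exponential variables~\cite{Brown}.

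\section{Preliminaries}

\subsection{Cryptographic notation}

Random variables are ensembles indexed by $\kappa$, and we omit the index. ``Eventually'' means for all large $\kappa$. The exponents $a,b,r$ are positive integers. We write $f\le\negl$ if, for every $b$, eventually $f(\kappa)\le\kappa^{-b}$. We write $A\cong A'$ if every probabilistic polynomial-time (PPT) distinguisher has negligible advantage between $A$ and $A'$. As in~\cite{PTWZ}, distinguishers may be non-uniform.

\subsection{Game-theoretic notation}

In a \emph{computational game}~\cite[Definition~5.1]{PTWZ}, each player chooses an interactive PPT machine with input $1^\kappa$. The machines interact, possibly through a PPT functionality. Each utility $U_i$ is a rational number computed from the outcome in polynomial time.

Given a profile $\sigma$, a player $i$ and a deviation $\hat\sigma_i$, we write
\[
X=U_i(\sigma),\qquad Y=U_i(\hat\sigma_i,\sigma_{-i}),\qquad Z=Y-X,
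\]
with $X$ and $Y$ independent. We call $Z$ the \emph{gain}, and put $Z^\pm=\max(\pm Z,0)$. The profile is \emph{Nash} if $\E Z\le0$ for all players and deviations. It is \emph{computational Nash} if always $\E Z\le\negl$. We call it \emph{capped Nash} if always
\begin{equation}\label{eq:cap}
\E\min(Z,\kappa^a)\le\negl\qquad\text{for every }a.
\end{equation}
Each of these conditions implies the next. The last two agree when payoffs are polynomially bounded.

Let $S_m$ be the sum of $m$ independent copies of $Z$. The \emph{bias} is
\[
B_m=B_m(X,Y)=\Pr[S_m>0]-\Pr[S_m<0].
\]
We often use the bound $B_m\le1-2\Pr[S_m<0]$.

\begin{definition}[{\cite[Definitions~3.2 and~3.3]{PTWZ}}]
We write $X\gtrsim Y$ if for every $c\ge1$ there is $d>c$ such that eventually $B_{\lceil\kappa^d\rceil}<\kappa^{-c}$. A profile is \emph{pseudo-Nash} if $X\gtrsim Y$ for all players and deviations.
\end{definition}

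Our positive results use integer $d$. Our negative results exclude all real $d$.

\subsection{Facts from probability}

The \emph{spread} of a random variable $A$ is $\rho(A)=1-\sup_x\Pr[x\le A\le x+\frac12]$. Conditioning on $Y$ shows that $\rho(Z)\ge\rho(X)$. In the following facts $Z$ is any real random variable, $C$ is an absolute constant, and $\Phi$ is the standard normal distribution function.

\begin{description}
\item[Berry--Esseen \cite{Petrov}.] If $Z$ has mean $\mu$ and variance $v^2>0$, and $2<p\le3$, then
\[
\bigl|\Pr[S_m<0]-\Phi(-\mu\sqrt m/v)\bigr|\le C\,\E|Z-\mu|^p\,v^{-p}\,m^{1-p/2}.
\]
\item[Kolmogorov--Rogozin \cite{Petrov}.] For $h\ge\frac12$, we have $\Pr[0\le S_m\le h]\le Ch/\sqrt{m\rho(Z)}$.
\item[Poisson approximation \cite{BH}.] The statistical distance between $\Bin(m,q)$ and $\Poi(mq)$ is at most $q$.
\item[Wiener--Hopf \cite{Spitzer}.] For $n>1$, write $N\sim\Geo(n)$ if $\Pr[N=k]=\frac1n(1-\frac1n)^k$ for $k\ge0$ and $N$ is independent of the walk $(S_k)$. Put $M=\max_{0\le k\le N}S_k$ and $D=-\min_{0\le k\le N}S_k$. Then $S_N$ has the law of $M-D'$, where $D'$ is a copy of $D$ independent of $M$.
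\end{description}

\section{Sample Means versus Expectations}\label{sec:means}

This section compares dominance with condition~\eqref{eq:cap}. Its results hold for arbitrary ensembles $X$ and $Y$.

\begin{definition}[Flexible dominance]
We write $X\flex Y$ if for every $c\ge1$ there is a polynomially bounded integer function $m(\kappa)\ge\kappa^c$ such that eventually $B_{m(\kappa)}<\kappa^{-c}$. A profile is \emph{flexible pseudo-Nash} if $X\flex Y$ for all players and deviations.
\end{definition}

Clearly $X\gtrsim Y$ implies $X\flex Y$. In both definitions the sample size may depend on the deviation, and it suffices to consider integer $c$. We use four conditions.

\begin{description}
\item[(L) Losses.] For some $p>2$ and $r$, eventually $\E[(Z^-)^p]\le\kappa^r$.
\item[(G) Gains.] For some $p>2$ and $r$, and for every $a$, eventually $\E[\min(Z^+,\kappa^a)^p]\le\kappa^r$.
\item[(R) Risk.] For some $r$, eventually $\rho(X)\ge\kappa^{-r}$.
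\item[(S) Separation.] For each $\kappa$, distinct payoffs of the player differ by at least $1$. In particular, $Z\notin(0,1)$.
\end{description}

A profile satisfies a condition if it holds for all players and deviations, with constants that may depend on the deviation. By Jensen's inequality, for a given deviation we may use one rational $p\in(2,3]$ and one $r$ throughout. Under (L), both $\E Z^-$ and $\E[(Z^-)^2]$ are then eventually at most $\kappa^r$. Rescaling payoffs by a positive function of $\kappa$ affects neither Nash equilibrium nor dominance. So for a Nash equilibrium the conditions may be checked in any unit.

We first show that flexible dominance is not too permissive.

\begin{lemma}\label{lem:nec}
If \textup{(L)} holds and $X\flex Y$, then \eqref{eq:cap} holds.
\end{lemma}

\begin{proof}
Suppose that $W=\min(Z,\kappa^a)$ has $\E W\ge\kappa^{-b}$ for infinitely many $\kappa$. Put $c=2a+2b+r+1$. We have $W\le Z$ and $\E W^2\le\kappa^{2a}+\kappa^r$. For large such $\kappa$ and every $m\ge\kappa^c$, Chebyshev's inequality gives
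\[
\Pr[S_m\le0]\le(\kappa^{2a}+\kappa^r)\kappa^{2b}/m\le2/\kappa .
\]
Hence $B_m\ge1-4/\kappa$, which contradicts $X\flex Y$.
\end{proof}

\subsection{The Original Notion}

\begin{proposition}\label{prop:orig}
If \textup{(L)}, \textup{(G)}, \textup{(R)} and \eqref{eq:cap} hold, then $X\gtrsim Y$.
\end{proposition}

\begin{proof}
Given $c$, choose an integer $d$ with $d(p/2-1)>3r+c$. Put $m=\kappa^d$ and $W=\min(Z,m)$. By (G), $\Pr[W\ne Z]\le\kappa^r/m^2$. So replacing $Z$ by $W$ changes $B_m$ by at most $2\kappa^r/m$, and eventually $\rho(W)\ge\kappa^{-r}/2$.

Since $\Pr[|W-\E W|>\frac14]\ge\rho(W)$, the variance $v^2$ of $W$ is at least $\kappa^{-r}/32$. Also $\E|W-\E W|^p\le2^p\,\E|W|^p\le16\kappa^r$. The Berry--Esseen bound now gives
\[
B_m\le \frac{\sqrt m\,(\E W)^+}{v}+O\bigl(\kappa^{3r}m^{1-p/2}\bigr).
\]
The first term is negligible by~\eqref{eq:cap}. The second is $o(\kappa^{-c})$ by the choice of $d$.
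\end{proof}

\subsection{Arbitrary Gains}

We now remove (G) and (R). The key is the following lemma, which is~\eqref{eq:half} for $W=1+Z/R$. A symmetric $\pm1$ walk with $n\to\infty$ shows that its constant is optimal.

\begin{lemma}\label{lem:geo}
Let $R>0$, and let $Z\ge-R$ satisfy $\E Z\le0$. If $N\sim\Geo(n)$, then $\Pr[S_N<R]\ge\frac12$.
\end{lemma}

\begin{proof}
If $\Pr[Z<0]=0$, then $Z=0$ almost surely and we are done. Otherwise $\E e^{-\lambda Z}$ is finite and continuous for $\lambda\ge0$, equals $1$ at $0$, and tends to infinity. Choose $\lambda>0$ with $(1-\frac1n)\,\E e^{-\lambda Z}=1$. Let $M$ and $D$ be as in the Wiener--Hopf factorization.

\emph{Step 1: $D$ is nearly exponential.} The process $e^{-\lambda S_k}\mathbf 1\{N\ge k\}$ is a martingale for the filtration generated by $S_1,\dots,S_k$ and $\min(N,k)$. For $x\ge0$, stop it at $\tau=\inf\{k:S_k<-x\}$. The stopped process is bounded by $e^{\lambda(x+R)}$, so
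\[
\E\bigl[e^{-\lambda S_\tau};\ \tau\le N\bigr]=1 .
\]
The event $\tau\le N$ is the event $D>x$, and on it $x<-S_\tau\le x+R$. Therefore
\begin{equation}\label{eq:D}
e^{-\lambda(x+R)}\le\Pr[D>x]\le e^{-\lambda x}.
\end{equation}
The lower bound also holds for $-R\le x<0$, where the probability is $1$. The upper bound gives $\E D\le1/\lambda$. Since $\E|Z|\le2R$, the variables $M$ and $S_N$ are integrable, and $\E M-\E D=\E S_N=\E N\,\E Z\le0$. Hence $\lambda\,\E M\le1$.

\emph{Step 2: $\E e^{-\lambda M}\ge\frac12$.} Let $T=\inf\{k:S_k>0\}$ and $q=\Pr[T\le N]<1$. If $q=0$, then $M=0$. Otherwise let $H$ have the law of $S_T$ given $T\le N$. We have $M=0$ when $T>N$. Given $T\le N$, the Markov property and the memorylessness of $N$ show that $M$ is distributed as $H$ plus an independent copy of $M$. Thus $\E M=q\,\E H/(1-q)$, and
\[
\E e^{-\lambda M}=\frac{1-q}{1-q\,\E e^{-\lambda H}}\ge\frac{1-q}{1-q+q\lambda\,\E H}=\frac1{1+\lambda\,\E M}\ge\frac12 .
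\]

Finally, the factorization and~\eqref{eq:D} give $\Pr[S_N<R]=\Pr[D'>M-R]\ge\E e^{-\lambda M}\ge\frac12$.
\end{proof}

The next lemma turns a random sample size into a fixed one.

\begin{lemma}\label{lem:avg}
Let $c\ge1$ be an integer, $n\ge8\kappa^{2c}$ and $N\sim\Geo(n)$. If $\Pr[S_N<0]>\frac12-\frac14\kappa^{-c}$, then $B_m<\kappa^{-c}$ for some integer $m\in[\kappa^c,n^2]$.
\end{lemma}

\begin{proof}
The hypothesis gives $\E B_N<\kappa^{-c}/2$, where $B_0=0$. Also
\[
\Pr\bigl[N\notin[\kappa^c,n^2]\bigr]\le\kappa^c/n+1/n\le\kappa^{-c}/4 .
\]
If $B_m\ge\kappa^{-c}$ throughout the interval, then $\E B_N\ge\kappa^{-c}-2\cdot\kappa^{-c}/4$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:flex}
If \textup{(L)}, \textup{(S)} and \eqref{eq:cap} hold, then $X\flex Y$.
\end{proposition}

\begin{proof}
Fix an integer $c$ and put $b=2c+r+1$. For each large $\kappa$ we choose $m$ according to the spread of $Z$.

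\emph{Case 1: $\rho(Z)<\kappa^{-b}$.} Some interval $J=[x,x+\frac12]$ has $\Pr[Z\notin J]<\kappa^{-b}$. If $x\ge\frac12$, then $Z^-=0$ when $Z\in J$, and Cauchy--Schwarz gives
\[
\E\min(Z,\kappa)\ge\tfrac12(1-\kappa^{-b})-\kappa^{(r-b)/2}.
\]
This contradicts~\eqref{eq:cap} for large $\kappa$. So $J\subset(-\infty,1)$, and (S) gives $\Pr[Z>0]<\kappa^{-b}$. With $m=\kappa^c$ we get $B_m\le m\Pr[Z>0]<\kappa^{-c}$.

\emph{Case 2: $\rho(Z)\ge\kappa^{-b}$.} Fix $\gamma\in(\frac1p,\frac12)$ and an integer $d$ with $d(\frac12-\gamma)>b/2+r+c$. In particular $d>2c$. Put
\[
n=\kappa^d,\qquad R=n^\gamma,\qquad \mu=2\kappa^rR/n,\qquad W=\max\bigl(-R,\min(Z,n^2)\bigr).
\]
By~\eqref{eq:cap}, eventually $\E\min(Z,n^2)\le1/n$. Since $R^p\ge n$, it follows that
\begin{gather*}
\E W=\E\min(Z,n^2)+\E(Z^--R)^+\le 1/n+\kappa^rR^{1-p}\le\mu,\\
n^2\Pr[Z>n^2]\le\E\min(Z,n^2)+\E Z^-\le2\kappa^r .
\end{gather*}
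Let $N\sim\Geo(n)$. Except with probability $2\kappa^r/n$, none of the first $N$ copies of $Z$ exceeds $n^2$, and then $S_N$ is at most the sum of the corresponding copies of $W$. Lemma~\ref{lem:geo}, applied to $W-\mu\ge-(R+\mu)$, therefore gives
\begin{equation}\label{eq:below}
\Pr[S_N<R+(N+1)\mu]\ge\tfrac12-2\kappa^r/n .
\end{equation}

It remains to move the threshold to $0$. We have $\E\sqrt N\le\sqrt n$ and
\[
\E[N^{-1/2};\,N\ge1]\le\frac1n\sum_{k=1}^nk^{-1/2}+n^{-1/2}\le3n^{-1/2}.
\]
We condition on $N$ and apply the Kolmogorov--Rogozin inequality, using $N+1\le2N$ for $N\ge1$:
\[
\Pr[0\le S_N\le R+(N+1)\mu]\le\frac1n+C\kappa^{b/2}\Bigl(\frac{3R}{\sqrt n}+2\mu\sqrt n\Bigr)=O\bigl(\kappa^{b/2+r}n^{\gamma-1/2}\bigr).
\]
With~\eqref{eq:below} and the choice of $d$, this yields $\Pr[S_N<0]\ge\frac12-o(\kappa^{-c})$. Lemma~\ref{lem:avg} provides $m\in[\kappa^c,\kappa^{2d}]$ with $B_m<\kappa^{-c}$.
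\end{proof}

\section{Pseudo-Nash in Finite Games}\label{sec:finite}

By a \emph{finite game} we mean a fixed finite game with perfect recall, possibly with chance moves and a mediator, that is played by PPT machines. The profile $\sigma$ is a fixed mixed profile, but deviations receive $1^\kappa$. If a player has $k$ pure strategies, then at each $\kappa$ the law of $Y$ is a \emph{mixture} of $k$ fixed finitely supported laws. Machines realize non-dyadic probabilities only up to a negligible error. This changes biases at polynomial sample sizes negligibly, and we ignore it.

A player's payoff is \emph{sure} if $X$ is constant. For such a player and $\lambda\in[0,\infty)^k$, play each pure strategy $j$ against $\sigma_{-i}$ a $\Poi(\lambda_j)$ number of times, all independently. Let $\beta(\lambda)$ be the expected sign of the total gain. The function $\beta$ is continuous, since $\Poi(t)$ is continuous in $t$ in statistical distance. The player \emph{passes the Poisson test} if $\beta(\lambda)\le0$ for all $\lambda$.

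\begin{theorem}\label{thm:finite}
In a finite game, $\sigma$ is pseudo-Nash if and only if it is Nash and every player with a sure payoff passes the Poisson test. In that case $X\gtrsim Y$ for every sequence $Y$ of mixtures, efficient or not.
\end{theorem}

The proof uses one sequence of probabilities that matches every sample size infinitely often.

\begin{lemma}\label{lem:theta}
There are multiples $\theta_\kappa\in[0,1]$ of $2^{-\kappa}$, computable in time polynomial in $\kappa$, with the following property. For all real $d,t>0$, we have $\lceil\kappa^d\rceil\theta_\kappa\to t$ along some subsequence.
\end{lemma}

\begin{proof}
For $\kappa\ge4$, write $\kappa=2^\ell+j$ with $0\le j<2^\ell$. Let $\theta_\kappa$ be $(1-1/\ell)^j$ rounded down to a multiple of $2^{-\kappa}$. Given $d$ and $t$, let $j_\ell$ be the least $j$ with $(1-1/\ell)^j\le t2^{-d\ell}$. Then $j_\ell=O(\ell^2)$ and $(1-1/\ell)^{j_\ell}\sim t2^{-d\ell}$. Along $\kappa=2^\ell+j_\ell$ we have $\lceil\kappa^d\rceil\sim2^{d\ell}$, and the rounding error is negligible.
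\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Rescale so that (S) holds. All gains are bounded by a constant, so (L) and (G) hold too.

\noindent($\Rightarrow$) Lemma~\ref{lem:nec}, applied to pure deviations, shows that $\sigma$ is Nash. Suppose that a player with a sure payoff has $\beta(\lambda)>0$. By continuity we may take $\lambda=tw$, where $t>0$ and $w$ is a dyadic probability vector. Let her play the mixture $w$ with probability $\theta_\kappa$, and follow $\sigma_i$ otherwise. Then $S_m$ is the total gain from $\Bin(m,\theta_\kappa)$ plays of $w$, so
\[
|B_m-\beta(m\theta_\kappa w)|\le2\theta_\kappa .
\]
For every $d>0$, Lemma~\ref{lem:theta} gives a subsequence along which $B_{\lceil\kappa^d\rceil}\to\beta(\lambda)>0$. So $\sigma$ is not pseudo-Nash.

\noindent($\Leftarrow$) A player whose payoff is not sure satisfies (R), and Proposition~\ref{prop:orig} applies. For a player with a sure payoff we show that $B_m\le O(m^{-1/3})$ uniformly over all mixtures $w$, so that $d=4c$ works. Let $Z$ have mean $\mu\le0$ and variance $v^2$, and put $q=\Pr[Z\ne0]$. By (S), $v^2+\mu^2\ge q$.

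\emph{Case 1: $q\le m^{-1/3}$.} Poisson approximation of the number of nonzero gains gives $B_m\le\beta(mw)+2q\le2m^{-1/3}$.

\emph{Case 2: $q>m^{-1/3}$ and $v^2\ge q/2$.} Here $\E|Z-\mu|^3=O(v^2)$. The Berry--Esseen bound gives $B_m\le O(1/(v\sqrt m))=O(m^{-1/3})$.

\emph{Case 3: $v^2<q/2$.} Then $\mu<0$ and $\mu^2>v^2$. Chebyshev's inequality gives $B_m\le\Pr[S_m\ge0]\le1/m$.
\end{proof}

\section{From Ideal Nash to Real Pseudo-Nash}

\subsection{Implementations}

Let $\mathcal G^\F$ be a game with an ideal functionality $\F$. Its implementation $\mathcal G^\Pi$ replaces calls to $\F$ by a protocol $\Pi$, and keeps the outcomes and the utility functions~\cite[Definition~5.2]{PTWZ}. Let $\sigma$ be an ideal profile and $s$ the compiled profile. We write $X'$ and $Y'$ for a player's real payoffs under $s$ and under a deviation from $s$. We use only the following properties, each required for every player.

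\begin{definition}
Assume that $X'\cong X$. The implementation is
\begin{itemize}
\item \emph{secure} if for every real deviation there is an ideal deviation with $Y\cong Y'$;
\item \emph{faithful} if it is secure and for every ideal deviation there is a real deviation with $Y'\cong Y$;
\item \emph{weakly secure} if for every real deviation, every distinguisher and every $b$, there is an ideal deviation such that the distinguisher's advantage between $Y$ and $Y'$ is eventually at most $\kappa^{-b}$.
\end{itemize}
\end{definition}

The first property is what the proof of~\cite[Theorem~5.1]{PTWZ} derives when $\Pi$ securely realizes $\F$ against one corruption. Faithfulness follows in the same way when every ideal deviation can be compiled. It may fail if $\F$ gives a corrupted party powers that $\Pi$ does not.

The next lemma is a quantitative form of~\cite[Propositions~4.1 and~4.2]{PTWZ} that covers all sample sizes at once. Put $\Delta(A,A')=\sup_t|\Pr[A\le t]-\Pr[A'\le t]|$.

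\begin{lemma}\label{lem:inv}
For every $m$,
\[
|B_m(X,Y)-B_m(X',Y')|\le2m\bigl(\Delta(X,X')+\Delta(Y,Y')\bigr).
\]
If two payoff ensembles are indistinguishable, their distance $\Delta$ is negligible. Hence both $\gtrsim$ and $\flex$ are invariant under $\cong$.
\end{lemma}

\begin{proof}
Replace the $2m$ samples one at a time. Given the others, the sign of the total depends on the current sample $y$ as $\pm(\mathbf 1\{y>t\}-\mathbf 1\{y<t\})$ for some $t$. Its expectation therefore changes by at most twice the corresponding $\Delta$.

For payoff ensembles, the supremum in $\Delta$ is attained at a payoff value $t$. This value has polynomial length, so a distinguisher can take it as advice and compare its input with it.
\end{proof}

\subsection{The Transfer Theorem}

We say that $\sigma$ has \emph{limited liability} if for some $r$, eventually, all utilities are at least $-\kappa^r$ and all equilibrium payoffs $X$ are at most $\kappa^r$. This implies (L) and places no upper bound on the payoff from deviating.

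\begin{theorem}\label{thm:main}
Let $\mathcal G^\Pi$ be a secure implementation of $\mathcal G^\F$, let $\sigma$ be an ideal profile, and let $s$ be the compiled profile.
\begin{enumerate}
\item If $\sigma$ is pseudo-Nash, so is $s$. If $\sigma$ is flexible pseudo-Nash, so is $s$.
\item Let $\sigma$ satisfy \textup{(L)}, \textup{(G)} and \textup{(R)}. If $\sigma$ is capped Nash, then $s$ is pseudo-Nash.
\item Let $\sigma$ satisfy \textup{(L)} and \textup{(S)}. If $\sigma$ is capped Nash, then $s$ is flexible pseudo-Nash.
\item If the implementation is faithful, the implications in parts 1--3 are equivalences.
\item If $\sigma$ has limited liability, part 3 needs only weak security. So does part 2, provided the constants $p,r$ in \textup{(G)} do not depend on the deviation.
\end{enumerate}
In parts 2, 3 and 5, the capped Nash hypothesis holds whenever $\sigma$ is Nash, computational Nash or pseudo-Nash.
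\end{theorem}

\begin{proof}
Part 1 follows the argument of~\cite{PTWZ}. Given a real deviation, take an ideal one with $Y\cong Y'$ and apply Lemma~\ref{lem:inv}. Parts 2 and 3 follow from part 1 and Propositions~\ref{prop:orig} and~\ref{prop:flex}. For part 4, exchange the two worlds in the proof of part 1, and then apply Lemma~\ref{lem:nec} in the ideal game. That lemma also gives the pseudo-Nash case of the final sentence, and the other two cases are immediate.

For part 5, fix a real deviation and put $Z'=Y'-X$, where $X$ is the \emph{ideal} equilibrium payoff. Both $Z'$ and all ideal gains are at least $-2\kappa^r$. Let $f(z)$ be either $\min(z,\kappa^a)$ or $\min(z^+,\kappa^a)^p$. On $[-2\kappa^r,\infty)$, $|f|$ is bounded by a polynomial $K(\kappa)$.

Consider the distinguisher that, on input $y$, samples $X$ by running the ideal game and accepts with probability $\frac12+f(y-X)/(2K)$, up to an error $2^{-\kappa}$. By weak security, for every $b$ there is an ideal deviation whose gain $Z$ eventually satisfies
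\[
\E f(Z')\le\E f(Z)+\kappa^{-b}.
\]
For the first choice of $f$, the right side is eventually at most $2\kappa^{-b}$. Since $a$ and $b$ are arbitrary, $Z'$ satisfies~\eqref{eq:cap}. In the setting of part 2, the second choice shows that $Z'$ satisfies (G) with exponent $r+1$. Condition (L) holds because $Z'\ge-2\kappa^r$. Conditions (R) and (S) involve only $X$ and the utility function.

Proposition~\ref{prop:orig} or~\ref{prop:flex} now gives $X\gtrsim Y'$ or $X\flex Y'$, respectively. Lemma~\ref{lem:inv} replaces $X$ by $X'$.
\end{proof}

Part 2 allows exponential payoffs in the ideal game. Suppose that $\sigma$ is Nash with limited liability, and that every ideal payoff is either at most $\kappa^r$ or at least $J(\kappa)$, where $1/J$ is negligible. By Markov's inequality, a deviation reaches $J$ only with negligible probability, so (G) holds with uniform constants. Adding an independent fair $\{0,1\}$ coin to each payoff enforces (R) and changes no expected gain. After this change $s$ is pseudo-Nash in the original sense, under weak security alone.

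For finite games we need no condition on payoffs that arise only in the real world.

\begin{corollary}\label{cor:finite}
Let $\sigma$ be a Nash equilibrium of a finite ideal game with a weakly secure implementation. Then $s$ is flexible pseudo-Nash. It is pseudo-Nash if every player with a sure payoff passes the Poisson test, and for faithful implementations only then.
\end{corollary}

\begin{proof}
Fix a real deviation. Let $\delta_\kappa$ be the least statistical distance from $Y'$ to a mixture, and let the mixture $Y$ attain it. By the minimax theorem, there is a $[0,1]$-valued function $f_\kappa$ whose expectation under $Y'$ exceeds its expectation under every mixture by at least $\delta_\kappa$. We may take $f_\kappa=1$ outside the finite set of ideal payoffs. Its values, rounded to $\kappa$ bits, can then be given to a distinguisher as advice. Weak security forces $\delta_\kappa$ to be negligible.

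Apply Proposition~\ref{prop:flex} (after rescaling) or Theorem~\ref{thm:finite} to $X$ and $Y$, and then use Lemma~\ref{lem:inv}. The converse follows from Theorem~\ref{thm:main}(4) and Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Beyond the Moment Conditions}

We do not have an exact criterion for games that are not finite and fall outside Theorem~\ref{thm:main}(2--3). We can, however, say what survives there. If (G) is dropped while the sample size is prescribed, the worst possible bias is exactly $1-2/e$.

\begin{proposition}\label{prop:feige}
Let $\sigma$ be Nash with limited liability and \textup{(R)}, and let the implementation be secure. Then for all large $d$, every real deviation satisfies
\[
\limsup_{\kappa\to\infty} B_{\lceil\kappa^d\rceil}(X',Y')\le1-2/e .
\]
The constant is optimal.
\end{proposition}

\begin{proof}
By~\cite[Theorem~1.1]{Fu}, a sum of independent nonnegative variables, each with mean at most $1$, is less than its mean plus $1$ with probability at least $1/e$. Take an ideal deviation with $Y\cong Y'$, and apply this to $1+Z/R$ with $R=2\kappa^r$. It gives $\Pr[S_m<R]\ge1/e$. For $m=\lceil\kappa^d\rceil$ and $d>3r$, the Kolmogorov--Rogozin inequality gives $\Pr[0\le S_m\le R]\to0$. Lemma~\ref{lem:inv} completes the bound, and Example~\ref{ex:lottery} attains it.
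\end{proof}

If following the equilibrium earns an arbitrarily small inverse-polynomial bonus, all four conditions can be dropped. We only need that deviations are deterred by losses of polynomial size. This holds, for instance, for every Nash equilibrium that satisfies (L) with some $p>1$.

\begin{proposition}
Let the implementation be secure. Suppose that for every ideal deviation and every $b$ there is $a$ such that eventually $\E\max(Z,-\kappa^a)\le\kappa^{-b}$. Then $X'+\kappa^{-b}\flex Y'$ for every real deviation and every $b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inv} it suffices to treat ideal deviations. Given $b$ and an integer $c$, choose $a$ so that $W=\max(Z,-\kappa^a)-\kappa^{-b}/2$ eventually has $\E W\le0$. Let $N\sim\Geo(n)$ with $n=\kappa^{a+b+2c+1}$. Since $W\ge-2\kappa^a$, Lemma~\ref{lem:geo} shows that with probability at least $\frac12$,
\[
S_N-N\kappa^{-b}<2\kappa^a-N\kappa^{-b}/2 .
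\]
The right side is positive with probability at most $4\kappa^{a+b}/n=o(\kappa^{-c})$. Now apply Lemma~\ref{lem:avg} to the gain $Z-\kappa^{-b}$.
\end{proof}

\appendix
\section{Examples}\label{app:examples}

Each example has one player, and the functionality tosses its coins after she acts. In the first three the failure occurs already in the ideal game. By Theorem~\ref{thm:main}(4), it then occurs in every faithful implementation. Throughout, $V$ is uniform on $\{1,2\}$.

\begin{example}[Two actions and no pseudo-Nash equilibrium]\label{ex:two}
The player either stays and gets $0$, or gambles and gets $1$ with probability $3/4$ and $-4$ otherwise. Staying is a strict Nash equilibrium, and it satisfies (L), (G) and (S). For $\Poi(t)$ gambles, the expected sign of the total gain is at least
\[
\tfrac12\Pr[\Poi(t)=1]-\Pr[\Poi(t)\ge2]\ge\tfrac12te^{-t}-\tfrac12t^2 ,
\]
which is positive at $t=1/4$. By Theorem~\ref{thm:finite}, staying is not pseudo-Nash. So (R) cannot be dropped from Theorem~\ref{thm:main}(2).

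No other strategy is pseudo-Nash either. A machine that gambles with negligible probability is beaten by the same deviation, by Lemma~\ref{lem:inv}. Any other machine is not capped Nash, and Lemma~\ref{lem:nec} excludes it.
\end{example}

\begin{example}[A second moment of the gains is not enough]\label{ex:lottery}
The player gets $V$ and may also enter one lottery. To do so, she names a multiple $\theta$ of $2^{-\kappa}$ and an integer $K\ge1$ with $0<K\theta\le1$ and $K^2\theta\le\kappa^2$. She wins $K$ with probability $\theta$, and independently pays $1$ with probability $K\theta$. Every lottery is fair, so abstaining is Nash. It has limited liability and satisfies (R) and (S), and every deviation has $\E Z^2\le\kappa^2+1$.

Let her choose $\theta=\theta_\kappa$ and $K=\lfloor\kappa/\sqrt\theta\rfloor$ whenever $0<\theta_\kappa\le\kappa^{-2}$, and abstain otherwise. Fix $d>2$ and $t\in(0,1)$, and put $m=\lceil\kappa^d\rceil$. Along the subsequence of Lemma~\ref{lem:theta}, $m\theta\to t$ and $m/K^2\to0$. The variable $S_m/K$ equals $\Bin(m,\theta)-m\theta$ plus a centered term of variance at most $m/K^2$. So it converges in law to $\Poi(t)-t$, and $B_m\to1-2e^{-t}$.

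Letting $t\uparrow1$ gives $\limsup_\kappa B_m\ge1-2/e$ for every $d>2$. Hence Theorem~\ref{thm:main}(2) fails with $p=2$ in (G), and Proposition~\ref{prop:feige} is sharp.
\end{example}

\begin{example}[A second moment of the losses is not enough]\label{ex:loss}
Let $L$ equal $2^j$ with probability $4^{-j}$ for $1\le j<\kappa$, equal $2^\kappa$ with probability $2\cdot4^{-\kappa}$, and equal $0$ otherwise. Then $\E L=1$ and $\E L^2=\kappa+1$. The player chooses between $V$ and $V+1-L$, with $L$ independent of $V$. The first action is Nash. It satisfies (G), (R) and (S), and it satisfies (L) with $p=2$.

We show that the second action has $B_m=\Omega(1/\log m)$ for every polynomially bounded $m\ge\kappa$. So the first action is not even flexible pseudo-Nash, and parts 2 and 3 of Theorem~\ref{thm:main} both fail with $p=2$ in (L).

For integers $k$ we have $\sgn k=\frac1\pi\int_0^\pi\sin(kt)\cot(t/2)\,dt$. With $\varphi(t)=\E e^{itZ}$, this gives
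\begin{equation}\label{eq:fourier}
B_m=\frac1\pi\int_0^\pi\operatorname{Im}\bigl(\varphi(t)^m\bigr)\cot(t/2)\,dt .
\end{equation}
Put $A(t)=\E[1-\cos tL]$ and $I(t)=\E[tL-\sin tL]$. Then
\[
\varphi(t)=\cos^2(t/2)\,e^{it}\bigl(1-A(t)-i(t-I(t))\bigr).
\]
Let $2^{-\kappa}\le t\le t_0$, where $t_0$ is a small absolute constant, and split both expectations at $2^j=1/t$. Each term with $2^j\le1/t$ contributes $\Theta(t^2)$ to $A$ and $\Theta(2^jt^3)$ to $I$. The remaining terms are nonnegative and contribute $O(t^2)$ in total to each. So $A=\Theta(t^2\log\frac1t)$ and $I=\Theta(t^2)$. For small enough $t_0$ it follows that
\[
\arg\varphi(t)=I+O(tA+t^3)=\Theta(t^2),\qquad -\log|\varphi(t)|=A+O(t^2)=\Theta\bigl(t^2\log\tfrac1t\bigr),
\]
with positive absolute constants. Choose a constant $\eta>0$ so that $0\le m\arg\varphi\le\pi/2$ on $[2^{-\kappa},\eta/\sqrt m]$. For large $\kappa$ we split~\eqref{eq:fourier} into four ranges.
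\begin{itemize}
\item On $[0,2^{-\kappa}]$ we have $|\operatorname{Im}\varphi^m|\le t\,\E|S_m|\le3mt$. The contribution is $O(m2^{-\kappa})$.
\item On $[2^{-\kappa},\eta/\sqrt m]$ the integrand is nonnegative. This range contains $[u,2u]$ for $u=(m\log m)^{-1/2}$. There $|\varphi|^m=\Omega(1)$ and $\sin(m\arg\varphi)=\Omega(1/\log m)$. The contribution is $\Omega(1/\log m)$.
\item On $[\eta/\sqrt m,m^{-1/4}]$ we have $|\varphi|^m\le m^{-\epsilon}$ for an absolute $\epsilon>0$. The contribution is $O(m^{-\epsilon}\log m)$.
\item On $[m^{-1/4},\pi]$ we have $|\varphi|^m\le\cos^{2m}(t/2)\le e^{-\sqrt m/4}$. The contribution is $O(e^{-\sqrt m/4}\log m)$.
\end{itemize}
The second range dominates, which proves the claim.
\end{example}

\begin{example}[A rare fine]\label{ex:fine}
The functionality draws a uniform string of $\ell=\lceil\log^2\kappa\rceil$ bits. Complying pays $V$. Cheating pays $V+2$, less a fine of $2^{\ell+2}$ if the string is zero. Complying is a strict Nash equilibrium.

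A sampler that draws a uniform \emph{nonzero} string is a secure implementation. Under it, cheating always pays at least $3$ and complying at most $2$. So no solution concept that rejects strictly dominated actions can contain the compiled version of every ideal Nash equilibrium. Dividing all payoffs by $2^{\ell+2}$ makes (L) true and leaves every bias unchanged. Hence (S) cannot be dropped from Theorem~\ref{thm:main}(3).
\end{example}

\end{document}
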